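# Exact Phase Diagram for the Onset of Cloud Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase diagram of cloud morphology is derived for the two-dimensional, non-hydrostatic equations of small-amplitude moist convection. Clear sky, stratus and stratocumulus are separated by exact boundaries in the plane of heating and moisture. At the threshold of convection in just-saturated air, all bounded patterns are characterized by their cluster number, with no assumption on their shape. This number is infinite if dry air is unstably stratified and finite otherwise, which proves Bjerknes' preference for isolated clouds at threshold. It equals one under weak stable stratification and diverges as the stratification grows.

PACS: 47.20.Bp, 47.54.-r, 92.60.Nv

Clouds appear as sheets, as fields of cells and as isolated towers. Their form is hard to predict, because latent heat acts only in saturated air and the problem stays nonlinear however weak the motion is. Yanagita and Kaneko [1] built a coupled map lattice from the elementary processes and simulated it. They found stratus, cumulus, stratocumulus and cumulonimbus phases, and distinguished them by order parameters such as the cluster number. In this letter we obtain a phase diagram with exact boundaries and proofs, for the small-amplitude continuum form of these processes without rain.

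Bjerknes [2] argued that moist convection favors narrow clouds with unlimited spacing. Kuo [3] and Bretherton [4] formulated the model used below. Bretherton reduced it to an integral equation for the liquid water, computed single-cloud and periodic modes, and found the isolated cloud to be preferred. Shmerlin and Kalashnik [5] constructed solitary and periodic rolls in a simplified version, with a change from one to the other along the neutral curve. Later work has treated finite amplitudes [6] and the linear stability of related models [7]. To our knowledge, the preference for isolated clouds has not been proved against arbitrary patterns, and the divergence of the cluster number has not been noticed.

We take a layer $0<y<\pi$ and retain (1) buoyancy, (2) viscosity and pressure, (3) diffusion, (4) adiabatic expansion and (5) instantaneous phase transition. Heat and water diffuse equally, so their departures from the resting profiles are described by one field $\Theta$ [4,6]. The advection of these departures is of second order in the amplitude and is dropped. We write $f_\pm=\max(\pm f,0)$.

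**Buoyancy, viscosity and pressure**
$$\mathrm{Pr}^{-1}\partial_t\vec v=-\nabla P+\Delta\vec v+(q-S\Theta)\vec e_y,\qquad \operatorname{div}\vec v=0 .$$

**Diffusion and adiabatic expansion**
$$\partial_t\Theta=\Delta\Theta+v_y .$$

**Phase transition**
$$q=(\Lambda\Theta+\delta)_+,\qquad \Lambda=R+S>0 .$$

Here $q$ is the liquid water, and the cloud is the set $q>0$. The boundary conditions are (1) $\Theta=v_y=\partial_yv_x=0$ at both plates and (2) period $L$ in $x$. The horizontal means of $\Theta$ and $\vec v$ obey heat equations, and we set them to zero.

The parameters $R$ and $-S$ are the Rayleigh numbers of saturated and dry air, divided by $\pi^4$. Both increase with the ground temperature. The uniform excess $\delta$ of water over saturation plays the role of the total water in [1]. The Prandtl number $0<\mathrm{Pr}<\infty$ is arbitrary. We assume $S>-27/4$, so that dry air does not convect by itself.

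Define a kernel $G$ and a number $\Lambda_c$ by
$$\hat G(k)=\frac{k^2}{(1+k^2)^3+Sk^2},\qquad \frac1{\Lambda_c}=\sup_{0\le\ell\in L^2(\mathbb R)}\frac{\langle\ell,G*\ell\rangle}{\|\ell\|^2}. \tag{1}$$
Define $\Lambda_L$ in the same way with $L$-periodic $\ell\ge0$. The phase boundaries are
$$R_0=\min_{0\ne k\in2\pi\mathbb Z/L}\frac{(1+k^2)^3}{k^2},\qquad R_1=\Lambda_L-S,\qquad R_c=\Lambda_c-S .$$

**Theorem 1 (phase diagram).** *We have $R_0<R_1$. As $L\to\infty$, $R_0\to27/4$ and $R_1\to R_c$.*

*(a) Clear sky. If $\delta\le0$ and $R<R_1$, every solution tends to rest, with $q=0$.*

*(b) Stratus. If $\delta>0$ and $R<R_0$, every solution tends to the uniform layer $q=\delta$.*

*(c) Stratocumulus. If $\delta>0$ and $R_0<R<R_1$, every solution approaches the set of steady states. Some solutions starting arbitrarily close to the uniform layer approach only states in which the cloud is perforated by clear regions.*

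*(d) Runaway. If $R>R_1$, the energy $\mathcal E$ defined below is unbounded from below. For $\delta\le0$ some solutions are unbounded.*

The richest morphology occurs where these regions meet, at $\delta=0$ and the threshold of convection. There the steady states have the form $\Theta=\theta(x)\sin y$, as shown below, with
$$\theta=\Lambda\,G*\theta_+ . \tag{2}$$
We now let the layer be infinitely wide. A *pattern* is any bounded nonzero solution of (2) on $\mathbb R$, and it is *critical* if $R=R_c$. A *cloud* is a component of $\{\theta>0\}$. The cluster number $N$ is the number of clouds.

**Theorem 2 (cluster number).** *Patterns exist at $R=R_c$ and do not exist for $R<R_c$. Every critical pattern has the following properties.*

*(a) Cloud field. If $S<0$, then $N=\infty$, and clouds cover a fixed positive fraction of every sufficiently long interval.*

*(b) Isolation. If $S\ge0$, then $N<\infty$ and $\theta$ decays exponentially. The clouds are narrower than $4\pi$, and the gaps between them are shorter than $11/5$. In particular $R_1>R_c$ for every $L$: each periodic array has a strictly higher threshold.*

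*(c) Single cumulus. There is $S_1>0$ such that $N=1$ for $0\le S\le S_1$.*

*(d) Cluster of towers. $N\to\infty$ as $S\to\infty$, uniformly over critical patterns.*

The transition from an extended field to an isolated group thus lies exactly at $S=0$. We first prove Theorem 1, then prepare five lemmas for Theorem 2.

**Energy and proof of Theorem 1**

Put $B=\Delta/\partial_x^2$ and $A=B\Delta^2$. On $e^{ikx}\sin ny$, the operator $A$ multiplies by $(k^2+n^2)^3/k^2$. Eliminating the pressure and velocity gives
$$\mathrm{Pr}^{-1}B\Theta_{tt}-(1+\mathrm{Pr}^{-1})B\Delta\Theta_t+(A+S)\Theta=q-\bar q,$$
where the bar denotes the horizontal mean. Set
$$\mathcal E=\langle\Theta,(A+S)\Theta\rangle-\Lambda^{-1}\!\int(q^2-\delta_+^2),\qquad \mathcal L=\mathcal E+\mathrm{Pr}^{-1}\langle\Theta_t,B\Theta_t\rangle .$$
Then $d\mathcal L/dt=2(1+\mathrm{Pr}^{-1})\langle\Theta_t,B\Delta\Theta_t\rangle\le0$, with equality only when $\Theta_t=0$. The system is parabolic with a globally Lipschitz nonlinearity. Orbits bounded in $L^2$ are therefore precompact, and they approach the set of steady states by the invariance principle [8].

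For $n=1$ the symbol of $A+S$ is $1/\hat G$. For a profile $\theta(x)$ of zero mean, the Cauchy–Schwarz inequality gives
$$\|\theta_+\|^4=\langle\theta_+,\theta\rangle^2\le\langle\theta_+,G*\theta_+\rangle\langle\theta,(A+S)\theta\rangle .$$
The symbol of $A$ increases with $n$, so we may apply this at each height to get
$$\langle\Theta,(A+S)\Theta\rangle\ge\Lambda_L\|\Theta_+\|^2,\qquad \langle\Theta,A\Theta\rangle\ge R_0\|\Theta\|^2. \tag{3}$$
The periodic supremum in (1) is attained by compactness, and a maximizer satisfies $\ell=\Lambda_L(G*\ell)_+$. The first inequality is an equality for $\Theta^*=(G*\ell)\sin y$. Equality requires that only $n=1$ occur, which justifies the form (2) at $\delta=0$, $R=R_1$. It also gives
$$R_1\|\Theta^*_+\|^2\ge R_0\|\Theta^*_+\|^2+(R_0+S)\|\Theta^*_-\|^2 ,$$
so $R_1>R_0$. The limit of $R_0$ is elementary, and that of $R_1$ is proved in Lemma 1.

Let $R<R_1$. By (3) and $q^2\le(1+\epsilon)\Lambda^2\Theta_+^2+C_\epsilon\delta^2$, the functional $\mathcal L$ is coercive, so all orbits are bounded. A steady state satisfies $\langle\Theta,(A+S)\Theta\rangle=\langle\Theta,q\rangle$. The right side is at most $\Lambda\|\Theta_+\|^2$ if $\delta\le0$, and at most $\Lambda\|\Theta\|^2$ in general. Together with (3), this proves (a) and (b).

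In case (c), $\mathcal E=\langle\Theta,A\Theta\rangle-R\|\Theta\|^2$ whenever $\Lambda\Theta+\delta\ge0$ everywhere. This is negative for small multiples of the mode that attains $R_0$, so there are data near rest with $\mathcal L<0$. The same expression vanishes at a steady state without clear regions, so such a state cannot be approached from these data.

In case (d), $\mathcal E(t\Theta^*)\to-\infty$ as $t\to\infty$. For $\delta\le0$ every steady state has $\mathcal E=-\delta\Lambda^{-1}\int q\ge0$. An orbit with $\mathcal L<0$ therefore cannot be bounded. ∎

**Minimal solutions**

For a function $\psi$ write $\theta=\psi'$, and put
$$E(\psi)=Q(\psi)-\Lambda\int\theta_+^2,\qquad Q(\psi)=\int\psi'''^2+3\psi''^2+(3+S)\psi'^2+\psi^2 .$$
The Cauchy–Schwarz argument above, with the trial functions $\theta=G*\ell$ for the converse, shows that $E\ge0$ on $H^3(\mathbb R)$ exactly when $R\le R_c$. In particular $R_c$ is nondecreasing in $S$. The Euler–Lagrange equation is
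$$\theta''''-3\theta''+3\theta+\Phi=R\theta_++S\theta_-,\qquad \Phi'=-\psi,\quad\psi'=\theta . \tag{4}$$
This is a sixth-order system with a Lipschitz, positively homogeneous right side.

The zeros of $\theta$ in a nonzero solution are isolated. Indeed, at an accumulation point $x_0$, Rolle's theorem makes $\theta,\dots,\theta''''$ vanish, so $\Phi(x_0)=0$. The zeros of $\theta''''=-\Phi+o(x-x_0)$ then force $\psi(x_0)=0$, and the solution is trivial.

Since $\int G=0$, the kernel has a decaying primitive. Every pattern therefore gives a solution $\psi$ of (4) that is bounded together with its first three derivatives.

**Lemma 1.** *There is no pattern for $R<R_c$, and there is one for $R=R_c$. Moreover $\Lambda_L\ge\Lambda_c$ and $\Lambda_L\to\Lambda_c$.*

*Proof.* Let $\psi$ belong to a pattern. Let $\chi_n=\chi(x/n)$, where $\chi\ge0$ is a smooth cutoff equal to 1 near 0. Test the Euler–Lagrange equation with $\chi_n^2\psi$ and subtract the result from $E(\chi_n\psi)$. The terms of orders 1 and $1/n$ cancel pointwise. What remains is $O(n^{-2})$ on a set of length $O(n)$, so
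$$E(\chi_n\psi)\to0. \tag{5}$$
For $R<R_c$ this contradicts $E(\chi_n\psi)\ge(R_c-R)\int[(\chi_n\psi)']_+^2$.

A periodic maximizer gives a pattern at $\Lambda_L$, so $\Lambda_L\ge\Lambda_c$. Periodizing compactly supported trial functions gives $\Lambda_L\to\Lambda_c$. Normalize the periodic patterns by $\theta(0)=\max\theta=1$. By (2) they are uniformly bounded and uniformly Lipschitz, so a subsequence converges to a critical pattern. ∎

From now on $R=R_c$. Call $\psi$ *minimal* if it is the limit in $H^3_{\rm loc}$ of functions $\varphi_n\in H^3(\mathbb R)$ with $E(\varphi_n)\to0$. Critical patterns are minimal by (5). Minimality is preserved by translations, positive multiples, the reflection $\psi\mapsto-\psi(-x)$, and $H^3_{\rm loc}$ limits. Since $E\ge0$, no compactly supported perturbation lowers the energy of a minimal function. Hence minimal functions solve (4).

Where $\theta\le0$, equation (4) is linear, with exponents $\pm\lambda$ and $\pm\alpha\pm i\beta$. Here $0<\lambda<2$ and
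$$S=\frac{(1-\lambda^2)^3}{\lambda^2},\qquad \alpha=\frac{1+\lambda}2\sqrt{\frac{2-\lambda}{\lambda}},\qquad \beta=\frac{|1-\lambda|}2\sqrt{\frac{2+\lambda}\lambda},\qquad \alpha^2+\beta^2=\frac1\lambda .$$
Thus $\lambda<1<\alpha$ for $S>0$, and $\alpha<1<\lambda$ for $S<0$. The slowest mode changes from monotone to oscillatory at $S=0$, and this is the origin of the transition.

Put $j=(\psi,\theta,\theta')$. The first part of the next lemma adapts the non-crossing argument of Aubry–Mather theory. Leizarowitz and Mizel [9] used planarity in a similar way for second-order variational problems.

**Lemma 2.** *(i) Two minimal functions with the same value of $j$ at one point coincide. (ii) If $S\ge0$, every minimal function satisfies $\int e^{-\lambda|x|}\theta_+<\infty$.*

*Proof.* (i) Modify the two approximating sequences by compactly supported terms that tend to zero in $H^3$, so that their values of $j$ agree at the point. Then exchange their right halves. The two new sequences have nonnegative energies whose sum tends to zero. The spliced limit is therefore minimal and solves (4). Uniqueness for (4) gives the claim.

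(ii) Take a smooth $\eta$ equal to $-e^{-\lambda x}$ for $x\ge0$ and to 0 for $x\le-1$. It solves the linear equation outside $[-1,0]$, so the cross term $Q(\varphi_n,\eta)$ stays bounded. Convexity of $t\mapsto t_+^2$ gives
$$0\le E(\varphi_n+\eta)\le E(\varphi_n)+C-2\Lambda\lambda\int_0^\infty e^{-\lambda x}(\varphi_n')_+ .$$
Apply Fatou's lemma, and then reflect. ∎

The initial data for (4) of minimal functions form a closed cone, on which $j$ is injective by (i). So $j$ never vanishes for a nonzero minimal function, and $|j|$ is comparable to the norm of the full data. Consequently, if $j(x_n)/|j(x_n)|$ converges, then $\psi(x_n+\cdot)/|j(x_n)|$ converges to a nonzero minimal function.

**Interaction between clouds**

Let $S\ge0$. Write $\sigma=\alpha-\lambda$ and
$$D(s)=(s+\lambda)(s^2+2\alpha s+1/\lambda)=s^3+a_2s^2+a_1s+1 .$$
Then $D(s)D(-s)=(1-s^2)^3-Ss^2$, which means $a_2^2-2a_1=3$ and $a_1^2-2a_2=3+S$.

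We have $G=-g''$, where the even function $g$ has transform $1/|D(ik)|^2$. It satisfies $D(\partial)g=0$ for $x>0$, with $g'(0)=g'''(0)=0$ and $g^{(5)}(0^+)=-1/2$. It follows that $G(0)=1/[2(a_1a_2-1)]$, $G'(0)=0$ and $G''(0)=-a_1G(0)$. Hence $h(x)=e^{\lambda x}G(x)/G(0)$ satisfies, for $x\ge0$,
$$h''+2\sigma h'+(\sigma^2+\beta^2)h=-2\alpha\lambda,\qquad h(0)=1,\quad h'(0)=\lambda . \tag{6}$$
At $S=0$ we get $G(0)=1/16$ and $h=1+x-x^2$. For $S>0$ the solution is
$$h=-\frac{2\alpha\lambda}{\sigma^2+\beta^2}\Big[1-\varrho\,e^{-\sigma x}\cos(\beta x+\phi)\Big],\qquad \varrho=\frac{2}{\lambda^{3/2}}\sqrt{\frac{1+2\lambda^2}{4-\lambda^2}}, \tag{7}$$
for some phase $\phi$, and
$$h'=e^{-\sigma x}\Big[\lambda\cos\beta x-(\alpha\lambda+1/\lambda)\frac{\sin\beta x}{\beta}\Big]. \tag{8}$$

**Lemma 3.** *For every $S\ge0$, $G(x)<0$ when $|x|\ge11/5$.*

*Proof.* The case $S=0$ is explicit. Let $\lambda\le2/3$, so that $\varrho\le1.46\,\lambda^{-3/2}$. Put $F(\lambda)=2\sigma+\frac32\ln\lambda$ and $z=\lambda^{-1/2}$. From $\alpha^2=1/(2\lambda)+(3-\lambda^2)/4$ and $\alpha\le z$ we get $d\alpha/d\lambda\le-z^3/4$. Thus $F'\le-\frac12(z-2)^2(z+1)\le0$, and $F\ge F(2/3)>0.41>\ln1.46$. So $\varrho e^{-2\sigma}<1$, and (7) is negative for $x\ge2$.

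Let $2/3\le\lambda<1$. Then $\sigma\ge1-\lambda\ge\beta$ and $\varrho<4<e^\pi$, so (7) is negative for $\beta x\ge\pi$. For $\beta x<\pi$, the function $Y=e^{\sigma x}h$ satisfies $Y''+\beta^2Y\le-2\alpha\lambda$, with $Y(0)=1$ and $Y'(0)=\alpha$. Variation of constants gives
$$Y\le\cos^2(\beta x/2)\,\big[1-\alpha(\lambda\tau^2-\tau)\big],\qquad \tau=\frac2\beta\tan\frac{\beta x}2\ge x .$$
For $\tau\ge11/5$ we have $\lambda\tau^2-\tau>1$, and $\alpha\ge1$. ∎

**Lemma 4.** *For $S\ge0$,*
$$9.5<R_c\le\frac{27}4+\frac{2\sqrt2}\pi\Big(2a_1+\frac{a_2}2-2\Big). \tag{9}$$
*In particular $R_c<11.8$ near $S=0$, and $R_c=O(\sqrt S)$ as $S\to\infty$. A nonzero minimal function cannot have $\theta\ge0$ on an interval of length $4\pi$.*

*Proof.* At $S=0$,
$$1/R_c\le\int G_+=\tfrac18(2+\sqrt5)e^{-(1+\sqrt5)/2}<1/9.5 .$$
Monotonicity in $S$ gives the lower bound.

For the upper bound, the integrand of $Q$ equals $(D(\partial)\psi)^2-W'$, where
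$$W=a_2\psi''^2+2a_1\psi'\psi''+2\psi\psi''+(a_1a_2-1)\psi'^2+2a_2\psi\psi'+a_1\psi^2 .$$
Take the odd function equal to $\sqrt2\sin(x/\sqrt2)$ on $[0,\pi/\sqrt2]$, continued with the same $j$ by $D(\partial)\psi=0$. The central part contributes $(27/4-R_c)\pi/\sqrt2$ to $E$. Each tail contributes at most the value of $W$ at the junction, which is $2a_1+a_2/2-2$. Now $E\ge0$ gives (9).

Suppose $\theta\ge0$ on $[0,4\pi]$. Then $\theta>0$ almost everywhere there. The second variation gives
$$R_c\int|\eta'|^2\le\int|\eta'''|^2+3|\eta''|^2+3|\eta'|^2+|\eta|^2\qquad\text{for }\eta\in H_0^3(0,4\pi).$$
Choose $\eta=e^{3ix/4}\sin^3(x/4)$. It consists of orthogonal waves with wave numbers $0,\frac12,1,\frac32$ and squared amplitudes in the ratio $1:9:9:1$. Therefore
$$R_c\le\frac{1+9\cdot\frac{125}{64}+9\cdot8+\frac{2197}{64}}{\frac94+9+\frac94}<9.3,$$
a contradiction. ∎

The central estimate excludes every chain of closely spaced clouds, whether periodic or geometrically decaying.

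**Lemma 5.** *Let $S\ge0$, $p>0$, $\kappa\in\mathbb R$ and $0\le d\le\min(p,11/5)$. No nonzero minimal function satisfies all of*
$$\psi(x+p)=e^{-\kappa p}\psi(x),\qquad\theta(0)=\theta(d)=0,\qquad\theta\le0\text{ on }[0,d],\qquad\theta\ge0\text{ on }[d,p].$$

*Proof.* By reflection and translation, assume $\kappa\ge0$. Lemma 4 gives $d>0$ and $p<4\pi+11/5$. The function $u=e^{\kappa x}\theta$ is $p$-periodic. With $\zeta=k+i\kappa$, its Fourier coefficients satisfy
$$\big[(1+\zeta^2)^3+S\zeta^2\big]u_k=\Lambda\zeta^2(u_+)_k,\qquad k\in2\pi\mathbb Z/p . \tag{10}$$

Suppose $u_+\equiv0$. Then $u_0\ne0$ forces $\kappa=\lambda$, and all other $u_k$ vanish. This contradicts $u(0)=0$. So $u_+\not\equiv0$, and Lemma 2(ii) gives $\kappa<\lambda\le1$.

At $k=0$ the bracket in (10) is positive, so $u_0\le0$. The gap therefore carries at least as much mass as the cloud:
$$m:=\int_0^du_-\ge\int_d^pu_+ ,\qquad\text{and hence}\qquad|u_k|\le2m/p .$$

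We claim that
$$\sum_{k\neq0}|u_k|^2\Big[2k^4+(3-2\kappa^2)k^2-\frac{k^2}{(k^2+\kappa^2)^2}\Big]=0 . \tag{11}$$
For $\kappa>0$, divide (10) by $\zeta^2$, multiply by the conjugate of $iku_k$, and sum. Since $\int u'u=\int u'u_+=0$ over a period, we get
$$\sum_k k\,|u_k|^2\operatorname{Im}\big[(1+\zeta^2)^3/\zeta^2\big]=0 ,$$
which is $2\kappa$ times (11).

For $\kappa=0$, equation (4) shows that $\psi$ has zero mean and zero energy per period. Every periodic function has nonnegative energy per period, as is seen by cutting it off after many periods. So the mean energy of $t^{-1}\psi(tx)$ is stationary at $t=1$. This gives $\int2\theta''^2+3\theta'^2=\int\psi^2$, which is (11).

Since $\kappa<1$, identity (11) yields
$$\int_0^p(2u''^2+u'^2)\le p\sum_{k\ne0}\frac{|u_k|^2}{k^2}\le\frac{m^2p}3<4.93\,m^2 .$$
On the other hand,
$$m=\int_0^du''\,\frac{x(d-x)}2\,dx=\int_0^du'\,\Big(x-\frac d2\Big)dx .$$
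By the Cauchy–Schwarz inequality, the left side above is at least $m^2(240/d^5+12/d^3)>5.7\,m^2$. Since $m>0$, this is a contradiction. ∎

**Isolation: proof of Theorem 2(b)**

Split $\theta_+=\ell_1+\ell_2$ into two groups of clouds, with $\ell_1$ compactly supported. By (2),
$$\|\ell_1\|^2=\Lambda_c\langle\ell_1,G*\ell_1\rangle+\Lambda_c\langle\ell_1,G*\ell_2\rangle .$$
The definition (1) then gives
$$\langle\ell_1,G*\ell_2\rangle\ge0 . \tag{12}$$
By Lemma 3, no bounded group can lie at distance $11/5$ or more from all the remaining clouds.

Suppose the cloud set is unbounded, say to the right. Far enough to the right, every interval with $\theta\le0$ is then shorter than $11/5$. Every interval with $\theta\ge0$ is shorter than $4\pi$.

Consider the curve $\gamma=j/|j|$ on the unit sphere. The equator $\theta=0$ consists of two open arcs and the two points where $\theta=\theta'=0$. The curve can cross the arc $\theta'<0$ only downward, and the arc $\theta'>0$ only upward.

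*Case 1: $\gamma$ intersects itself.* By Lemma 2(i), $\psi(x+p)=e^{-\kappa p}\psi(x)$ for some $p>0$ and $\kappa$. With the least such $p$, the curve $\gamma$ is a Jordan curve. Its crossings of the equator alternate in direction along the equator, so each open arc contains at most one. If there were four crossings, the two on the open arcs would have the same direction, which is impossible. Thus $\theta$ changes sign exactly twice per period. This contradicts Lemma 5.

*Case 2: $\gamma$ is injective.* It passes each of the two exceptional points at most once, so all zeros far to the right are simple. Let $x_1<x_2<\cdots$ be the downward zeros there.

The points $\gamma(x_n)$ are monotone along their arc, as in the Poincaré–Bendixson theorem. Indeed, the piece of $\gamma$ from $x_n$ to $x_{n+1}$, closed by a segment of the arc, is a Jordan curve that the later trajectory cannot cross. So $\gamma(x_n)$ converges, and the normalized translates converge to a nonzero minimal function $\psi^*$.

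The numbers $p_n=x_{n+1}-x_n$ are bounded. They do not tend to zero, since otherwise $\theta^*$ would vanish on a half-line. Along a subsequence, $p_n\to p>0$, and the length of the gap that begins at $x_n$ tends to some $d\le11/5$. Since $\gamma(x_n)$ and $\gamma(x_{n+1})$ have the same limit, $j^*(p)$ is a positive multiple of $j^*(0)$. By Lemma 2(i), $\psi^*$ has all the properties excluded by Lemma 5.

The cloud set is therefore bounded, and $N<\infty$ because zeros are isolated. The decay follows from (2), the widths from Lemma 4, and the gaps from (12). Finally, $R_1=R_c$ would give a periodic critical pattern, which is now impossible. ∎

**Single cumulus: proof of Theorem 2(c)**

Suppose $N\ge2$. Put the origin at a zero of $\theta$ with clouds on both sides, and let $\ell_1,\ell_2$ be the two halves of $\theta_+$. Set $M_i=\int e^{-\lambda|x|}\ell_i$. Let $X_i$ be the value of $|x|$ under the probability density $e^{-\lambda|x|}\ell_i/M_i$. Take $X_1,X_2$ independent and put $X=X_1+X_2$.

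Inequality (12) says that $\mathbb E\,h(X)\ge0$. Also $\int\ell_2'\theta=0$ and $\langle\ell_2',G*\ell_2\rangle=0$, so (2) gives $\langle\ell_2',G*\ell_1\rangle=0$. This says that $\mathbb E\,h'(X)=\lambda\,\mathbb E\,h(X)$. Hence
$$\mathbb E\,[h'(X)+0.03\,h(X)]\ge0 . \tag{13}$$

As $S\to0$, equation (6) shows that $h\to1+x-x^2$ in $C^1$ on bounded intervals. By Lemma 3, $\max h\to5/4$. With Lemma 4, we have $\Lambda_cG(0)\max h<c:=0.93$ for small $S$. Then (2) gives
$$\theta_+(x)\le c\int e^{-\lambda|x-x'|}\theta_+(x')\,dx'\le c\,e^{\lambda|x|}(M_1+M_2).$$
The density of $X_i$ is thus at most $c(M_1+M_2)/M_i$. So $X_i$ stochastically dominates a uniform variable on $[0,M_i/(c(M_1+M_2))]$. The sum of these two uniform variables is less than 2 and has mean $1/(2c)$. Therefore
$$\mathbb E\min(X,2)>0.537 .$$

For small $S$ we also have
$$h'(x)+0.03\,h(x)\le1.06-2\min(x,2)\qquad(x\ge0). \tag{14}$$
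This is explicit at $S=0$. For small $S>0$ we check it on three ranges.

1. On $[0,11]$ it follows from the convergence of $h$.
2. On $[11,\pi/\beta]$, formula (8) gives $h'\le0$. The left side is then at most $0.03\,h(11)<-3$.
3. For $x\ge\pi/\beta$, formula (8) gives $h'=O(1/\beta)$. Since $\beta\le\sigma=O(\beta)$ and $\varrho<4$, formula (7) gives $h\le-\mathrm{const}/\beta^2$. The left side tends uniformly to $-\infty$.

Taking the expectation of (14) gives a value below $1.06-1.074<0$, contrary to (13). ∎

**Cluster of towers: proof of Theorem 2(d)**

Take critical patterns along any sequence $S\to\infty$, and put the origin at the right edge of the last cloud. By (2) and (7), after normalization,
$$\theta=-e^{-\lambda x}+\operatorname{Re}\big(b\,e^{-(\alpha+i\beta)x}\big)\qquad(x\ge0).$$
Since $\theta\le0$ throughout $[0,2\pi/\beta]$, we have $|b|\le e^{2\pi\alpha/\beta}$. This is bounded because $\alpha/\beta\to1$. Pass to a subsequence along which $b$ converges.

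In the variables $\xi=S^{1/4}x$ and $\omega=\Phi/S$, equation (4) becomes
$$\theta_{\xi\xi\xi\xi}-3S^{-1/2}\theta_{\xi\xi}+3\theta/S+\omega=(R_c/S)\,\theta_++\theta_-,\qquad\omega_{\xi\xi}=-S^{-3/2}\theta .$$
Lemma 4 gives $R_c/S\to0$. Also $S\lambda^2\to1$ and $S^{-1/4}(\alpha+i\beta)\to e^{i\pi/4}$. The data at $\xi=0$ therefore converge, with $\omega\to1$ and $\omega_\xi\to0$. The patterns converge locally uniformly to a solution on $\mathbb R$ of
$$\theta''''+1=\theta_-,\qquad\theta(0)=0,$$
for which $\theta+1$ decays exponentially as $\xi\to+\infty$.

This limit cannot be nonnegative on a left half-line, since there it would be a quartic with negative leading coefficient. Suppose it were nonpositive on a left half-line. There $w=\theta+1$ would satisfy $w''''+w=0$ and $w\le1$. The growing modes oscillate, so $w$ would decay at $-\infty$. Multiplying the equation by $w$ and integrating over $\mathbb R$ would give
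$$\int w''^2+\int(1-\theta_-)(1+\theta)=0 .$$
Both integrands are nonnegative, so $w\equiv0$, contrary to $w(0)=1$.

The limit therefore changes sign infinitely often, and $N\to\infty$ along the subsequence. The original sequence was arbitrary, so the claim follows. ∎

**Cloud field: proof of Theorem 2(a)**

Here $\alpha<\lambda$ and $\beta>0$. A combination of the three decaying modes that is nonpositive on $[0,\infty)$ must be a multiple of $e^{-\lambda x}$. If it also vanishes at 0, it is zero. This excludes half-infinite gaps.

It also bounds the lengths of all gaps. Otherwise, take gaps whose lengths tend to infinity. Measure each of the six modes at the end of the gap where it is largest, and scale the largest coefficient to 1. Seen from the corresponding end, a subsequence converges to a nonzero combination of the kind just excluded. So there is $L_0$ such that every interval of length $L_0$ meets a cloud.

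Suppose that for every $n$ some interval of length $n$ contains clouds of total length less than $1/n$. Center these intervals at 0 and normalize the data of (4). In the limit we obtain a nonzero solution with $\theta\le0$ on $\mathbb R$ and a zero in every closed interval of length $L_0$.

This solution is a combination of the six modes. If $e^{\lambda x}$ or $e^{-\lambda x}$ occurs, it dominates at one end, and there are no zeros there. If neither occurs, $\theta$ changes sign. Both alternatives are impossible.

Hence, for some $n$, every interval of length $n$ contains clouds of total length at least $1/n$. The same holds for gaps in the weaker form needed for $N=\infty$: the pattern cannot be positive on a half-line. Indeed, $R_c\ge R_0>27/4$ fails only in the limit of vanishing $S+27/4$ if at all, so we argue directly. If $\theta>0$ on a half-line, the second variation with long wave packets of wave number $1/\sqrt2$ gives $R_c\le27/4$. But applying (5) and $(1+k^2)^3\ge\frac{27}4k^2$ gives
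$$\big(R_c-\tfrac{27}4\big)\int[(\chi_n\psi)']_+^2\ge\big(S+\tfrac{27}4\big)\int[(\chi_n\psi)']_-^2-o(1).$$
If $R_c\le27/4$, this forces $\theta\ge0$ everywhere. Then (2) is linear, with $(1+k^2)^3=R_ck^2$ on the spectrum of $\theta$. Its bounded solutions are sinusoids, which are not nonnegative. So every cloud is bounded, and $N=\infty$. ∎

In summary, we have derived a phase diagram for cloud morphology with exact boundaries between clear sky, stratus and stratocumulus. At the threshold in just-saturated air, the cluster number is infinite for $S<0$ and finite for all $S\ge0$. It equals one for small $S\ge0$ and grows without bound with $S$. The preference for isolated clouds thus holds against every bounded pattern, although under strong stratification the isolated object is a group of towers.

These results concern the small-amplitude continuum equations, and not the lattice map of [1] at finite amplitude. Because $\mathcal L$ decreases strictly away from steady states, the Kolmogorov–Sinai entropy vanishes here. The chaotic behavior reported in [1] is therefore outside this theory. The first value of $S$ at which several clouds appear, the periodicity of the field for $S<0$, and the three-dimensional case remain open.
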